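\documentclass[12pt]{amsart}

\usepackage{amssymb, mathrsfs, enumitem}
\usepackage[colorlinks, citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\casc}{casc}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\wt}{wt}
\newcommand{\B}{\mathscr{B}}
\newcommand{\T}{\mathscr{T}}

\numberwithin{equation}{section}

\title[Ballot permutations by inclusion--exclusion]{The descent statistic over ballot permutations by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation is called ballot when none of its prefixes has more descents than ascents. Spiro conjectured, and Wang and Zhao proved, that descents over ballot permutations are distributed like a cyclic analogue of descents over odd order permutations. By cutting permutations into Dyck words and applying inclusion--exclusion once, we give a short self-contained proof, with no generating functions, recurrences or recursive bijections. As corollaries, we recover the refinement by peaks and their neighbors, and a formula for the joint distribution of peaks and descents. The proof remains valid when the order of the integers is replaced by any tournament.
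\end{abstract}

\maketitle

\section{Introduction}

The ballot problem of Bertrand~\cite{Ber87} asks how likely the winner of an election is to lead throughout the count. One of its classical solutions is the cycle lemma of Dvoretzky and Motzkin~\cite{DM47}, which compares sequences of votes written on a line with those written on a circle. This paper concerns a comparison of the same kind for permutations.

Let the ascents and the descents of a permutation be the votes for two candidates. If the ascents never fall behind, one has a \emph{ballot permutation}. On the circular side are the \emph{odd order permutations}, all of whose cycles have odd length. Bernardi, Duplantier and Nadeau~\cite{BDN10} showed that the two families are equinumerous, see also Wang and Zhang~\cite{WZ20}. Spiro~\cite{Spi20} proposed a refinement in terms of the statistic
\[
M(\pi)=\sum_{c}\min\bigl(\cdes(c),\,\casc(c)\bigr),
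\]
where $c$ ranges over the cycles of $\pi$, and $\cdes$ and $\casc$ count descents and ascents around a cycle. His conjecture was confirmed by Wang and Zhao~\cite{WZh20}.

\begin{thm}[Wang and Zhao]\label{thm:main}
For $n\ge1$ and $0\le d\le\lfloor(n-1)/2\rfloor$, there are as many ballot permutations of $\{1,\dots,n\}$ with $d$ descents as there are odd order permutations $\pi$ of $\{1,\dots,n\}$ with $M(\pi)=d$.
\end{thm}

We know of two earlier proofs. Wang and Zhao derive a functional equation from their reversal-concatenation map, and solve it by splitting a logarithm and integrating the Eulerian generating function. They match the answer with the solution of a differential equation coming from a recurrence of Spiro. Lin, Wang and Zhao~\cite{LWZ21} contract the maximal Dyck factors of a permutation to boxes. They then construct a recursive bijection between linear and cyclic box-permutations, which rests on an auxiliary bijection defined in several cases. Their map also preserves the peaks and their neighbors. It thus proves a conjecture of Wang and Zhang~\cite{WZ20}, which was first settled with generating functions by Zhao, Sun and Zhao~\cite{ZSZ21}.

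We prove Theorem~\ref{thm:main} by a direct count. A ballot permutation is a row of Dyck words joined by ascents, and a cycle with unequal numbers of ascents and descents is a ring of Dyck words joined all by ascents or all by descents. Inclusion--exclusion turns the number of such rows into a signed number of sets of such rings, and the even cycles cancel under reversal. The argument does not produce an explicit bijection, but it yields the same refined equidistribution as~\cite{LWZ21}.

Both tools have earlier sources. The factorization in Proposition~\ref{prop:cut} is the classical last-passage decomposition of a lattice path, together with a form of the cycle lemma. It appears for a single Dyck word in Bidkhori and Sullivant~\cite{BS11} and Spiro~\cite{Spi20}. Cutting both families along Dyck factors is the idea of Lin, Wang and Zhao~\cite{LWZ21}, whose work is the closest to ours. Proposition~\ref{prop:sieve} is a case of a formula of Grinberg and Stanley~\cite{GS23} for Hamiltonian paths in digraphs. The inclusion--exclusion argument, and the cancellation of even cycles by reversal, follow their treatment of digraphs and tournaments. Our contribution is to apply that formula with Dyck words as the vertices, which replaces the whole box-permutation construction. We prove both propositions in full.

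Section~\ref{sec:pre} fixes the terminology, and Section~\ref{sec:rows} contains the two propositions. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and draw the corollaries.

\section{Preliminary}\label{sec:pre}

Write $\mathcal S_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. A \emph{word} is a nonempty finite sequence of distinct positive integers. The \emph{steps} of a word $w=w_1\dotsm w_l$ are the pairs $(w_i,w_{i+1})$ for $1\le i<l$. The cycle $(w_1\dotsm w_l)$ has one more step, namely $(w_l,w_1)$. A step $(a,b)$ is a \emph{descent} if $a>b$, and an \emph{ascent} otherwise. In particular, the only step of a fixed point counts as an ascent; a fixed point contributes $0$ to $M$.

The \emph{heights} of a word $w$ and of a cycle $c$ are
\[
h(w)=\asc(w)-\des(w)
\quad\text{and}\quad
h(c)=\casc(c)-\cdes(c).
\]
The height of a cycle has the same parity as its length. For every $\pi\in\mathcal S_n$, read first as a word and then as a product of cycles $c$, we have
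\begin{equation}\label{eq:height}
h(\pi)+1=n-2\des(\pi)
\quad\text{and}\quad
\sum_{c}|h(c)|=n-2M(\pi).
\end{equation}
We denote reversal by a superscript $r$. If a cycle $c$ has at least two letters, then $h(c^r)=-h(c)$.

The \emph{level} of the letter $w_i$ in $w$ is $h(w_1\dotsm w_i)$. A word is \emph{ballot} if no letter has negative level, and a \emph{Dyck word} is a ballot word of height $0$. A single letter is a Dyck word. Reversing a word of height $0$ leaves the level of each letter unchanged, so the reversal of a Dyck word is a Dyck word.

Let $u_1,\dots,u_k$ be Dyck words on disjoint sets of letters. The \emph{row} $u_1,\dots,u_k$ has the \emph{links} $(u_i,u_{i+1})$ for $1\le i<k$. The \emph{ring} $(u_1,\dots,u_k)$, which is considered up to rotation, has the further link $(u_k,u_1)$, even when $k=1$. A link $(u,v)$ is \emph{rising} if the step from the last letter of $u$ to the first letter of $v$ is an ascent, and \emph{falling} otherwise. A row or ring is \emph{rising} if all its links are rising, and \emph{falling} if all its links are falling.

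\section{Rows and rings of Dyck words}\label{sec:rows}

Concatenation turns a row into a word, and a ring into a cycle.

\begin{prop}\label{prop:cut}
For $k\ge1$, concatenation is a bijection
\begin{enumerate}[label=\textup{(\roman*)}]
\item from rising rows of $k$ Dyck words to ballot words of height $k-1$;
\item from rising rings of $k$ Dyck words to cycles of height $k$;
\item from falling rings of $k$ Dyck words to cycles of height $-k$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) In the concatenation of a rising row, the word $u_j$ starts and ends at level $j-1$ and never goes lower. Hence the result is ballot of height $k-1$. Moreover, $u_j$ ends with the last letter of level $j-1$, so the row can be recovered.

Conversely, given a ballot word of height $k-1$, cut it after the last letter of level $j$, for each $0\le j<k-1$. All letters after this cut have level greater than $j$. So the cuts occur in the order of $j$, each is at an ascent, and each piece starts and ends at the same level without going lower. The pieces form a rising row of $k$ Dyck words.

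(ii) A rising ring of $k$ Dyck words gives a cycle of height $k$. Conversely, unroll a cycle of height $k$ and length $l$ into a two-way infinite periodic sequence. Assign levels which go up by one at each ascent and down by one at each descent. The level gains $k>0$ in each period, so every integer $j$ occurs as a level at some last position $p_j$, and $p_{j+k}=p_j+l$. As in (i), cutting after the positions $p_j$ gives Dyck words joined by ascents, and no other set of cuts does. These cuts are periodic with $k$ in each period, so the cycle comes from exactly one rising ring, which has $k$ words.

(iii) Falling rings and cycles of negative height have at least two letters. On such objects, reversing the order of all letters exchanges rising with falling and negates the height. Now apply (ii).
\end{proof}

For example, the ballot word $2613574$ comes from the rising row $261,\,3,\,574$. The cycle $(2613574)$ has height $1$, and comes from the rising ring whose only word is $3574261$.

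Define the \emph{weight} of a ring $\gamma$ of $m$ words by
\[
\wt(\gamma)=
\begin{cases}
1,&\text{if $\gamma$ is rising},\\
(-1)^{m-1},&\text{if $\gamma$ is falling},\\
0,&\text{otherwise}.
\end{cases}
\]
The cycles of a permutation $\sigma$ of a set of Dyck words are rings, and we call their links $(u,\sigma(u))$ the links of $\sigma$.

\begin{prop}\label{prop:sieve}
Let $X$ be a nonempty finite set of Dyck words on disjoint sets of letters. The number of ways to order $X$ into a rising row is
\begin{equation}\label{eq:sieve}
\sum_{\sigma}\prod_{\gamma}\wt(\gamma),
\end{equation}
where $\sigma$ ranges over the permutations of $X$, and $\gamma$ over the cycles of $\sigma$.
\end{prop}

\begin{proof}
Regard links as arcs on the vertex set $X$. Call a set $F$ of falling links \emph{linear} if it splits $X$ into disjoint directed paths, possibly of one vertex. Suppose that there are $s$ paths. Then $F$ is contained in exactly $s!$ rows on $X$, obtained by ordering the paths. It is also contained in exactly $s!$ permutations of $X$, obtained by matching the ends of the paths with their beginnings. Every set of falling links of a row is linear, so by inclusion--exclusion the number of rising rows is
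\[
\sum_{F\text{ linear}}(-1)^{|F|}\,\#\{\text{rows containing }F\}
=\sum_{\sigma}\ \sum_{\substack{F\text{ linear}\\ F\text{ contained in }\sigma}}(-1)^{|F|}.
\]
A set of falling links of $\sigma$ is linear if and only if it contains no whole cycle of $\sigma$. The inner sum is therefore a product over the cycles $\gamma$ of $\sigma$. The sum of $(-1)^{|F|}$ over all sets $F$ of falling links of $\gamma$ is $1$ if $\gamma$ is rising, and $0$ otherwise. If $\gamma$ is falling and has $m$ links, we must remove the term $(-1)^m$ of the whole cycle. Thus the factor of $\gamma$ is $\wt(\gamma)$.
\end{proof}

\section{A proof for Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Put $k=n-2d\ge1$. We sum Proposition~\ref{prop:sieve} over all sets $X$ of $k$ Dyck words whose letters partition $[n]$. By Proposition~\ref{prop:cut}(i) and \eqref{eq:height}, the total number of rising rows is the number of ballot permutations of $[n]$ with $d$ descents.

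A pair $(X,\sigma)$ giving a nonzero term of \eqref{eq:sieve} is a set of rings, each rising or falling, which has $k$ words in all and uses each letter of $[n]$ once. By Proposition~\ref{prop:cut}(ii), (iii) and \eqref{eq:height}, concatenation maps these pairs bijectively onto
\[
\T=\{\pi\in\mathcal S_n\colon \text{$M(\pi)=d$ and no cycle of $\pi$ has height $0$}\}.
\]
A ring has weight $-1$ exactly when its cycle has negative even height. Hence the number of ballot permutations of $[n]$ with $d$ descents is
\begin{equation}\label{eq:signed}
\sum_{\pi\in\T}(-1)^{e(\pi)},
\end{equation}
where $e(\pi)$ counts the cycles of $\pi$ of even length and negative height.

If $\pi\in\T$ has cycles of even length, reverse the one whose least letter is smallest. This is an involution which stays in $\T$ and changes $e(\pi)$ by one, so all such terms of \eqref{eq:signed} cancel. A cycle of odd length never has height $0$. The remaining terms are therefore indexed by all odd order permutations with $M(\pi)=d$, and each of them equals $1$.
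\end{proof}

For example, when $n=4$ and $d=1$, the set $\T$ consists of the eight permutations of cycle type $(3,1)$ and the two cycles $(1234)$ and $(4321)$. The last two cancel, and there are eight ballot permutations of $[4]$ with one descent.

The proof keeps track of more than $d$. Proposition~\ref{prop:cut} cuts a ballot permutation, and each cycle of an odd order permutation, into Dyck words. Call the set of all these words, each taken up to reversal, the \emph{Dyck set} of the permutation. A \emph{peak} of a word or a cycle is a letter that is larger than both its predecessor and its successor, which are its \emph{neighbors}.

\begin{cor}\label{cor:refined}
The Dyck set is equidistributed over the ballot permutations and the odd order permutations of $[n]$. Consequently, Theorem~\ref{thm:main} remains true if one prescribes on both sides the set of peaks and the unordered pair of neighbors of each peak.
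\end{cor}

\begin{proof}
In the proof above, sum only over the sets $X$ that represent a given Dyck set. The involution merely reverses some of the Dyck words, so the cancellation still applies.

In a rising row or ring, neither the first nor the last letter of a Dyck word is followed by a descent. So every peak is an interior letter of a Dyck word, and by reversal the same holds in a falling ring. Thus the Dyck set determines the peaks and their neighbors. Its size $n-2d$ determines $d$.
\end{proof}

The second statement is the equidistribution theorem of Lin, Wang and Zhao~\cite{LWZ21}. Prescribing only the neighbors of the peak $n$ gives the conjecture of Wang and Zhang, in the form stated in~\cite{LWZ21}. We also obtain an expression for the joint distribution studied in~\cite{WZh20}. Let $\pk$ be the number of peaks, and let $\B_n$ be the set of ballot permutations of $[n]$.

\begin{cor}
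We have
\begin{multline*}
1+\sum_{n\ge1}\frac{x^n}{n!}\sum_{\pi\in\B_n}y^{\pk(\pi)}t^{\des(\pi)}\\
=\exp\Biggl(x+2\sum_{m\ge1}\frac{x^{2m+1}}{(2m+1)!}
\sum_{\substack{w\in\mathcal S_{2m}\\ \des(w)\le m-1}}y^{\pk(w)+1}t^{\des(w)+1}\Biggr).
\end{multline*}
\end{cor}

\begin{proof}
For $m\ge1$, write a cycle on $[2m+1]$ as a word $w\in\mathcal S_{2m}$ followed by the letter $2m+1$. It has $\pk(w)+1$ peaks and $\des(w)+1$ descents, and its height is positive exactly when $\des(w)\le m-1$. Reversal matches these cycles with those of negative height, preserving the peaks and $M$. The result follows from Corollary~\ref{cor:refined} and the exponential formula.
\end{proof}

Setting $y=1$ recovers the formula of Wang and Zhao for the descent statistic in terms of Eulerian numbers.

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only one property of the order on $[n]$: for $a\ne b$, exactly one of $(a,b)$ and $(b,a)$ is a descent. The theorem therefore holds when the descents are the arcs of an arbitrary tournament on $[n]$. In this generality, the case $d=0$ is the count of Hamiltonian paths of a tournament by odd cycles, due to Grinberg and Stanley~\cite{GS23}.
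\end{remark}

\end{document}
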